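\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TC}{TC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Regularity of optimal urban transportation networks\\ with prescribed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the networks of given length that minimize the average cost of travel in $\R^{N}$, $N\geq 2$, when moving on the network is cheaper than moving off it by a fixed factor. The competitors are arbitrary Borel sets. If the origins and the destinations have bounded (or sufficiently integrable) densities, we prove that every optimal network is contained, up to a set of zero length, in a finite graph whose edges have finite total curvature. The main step is to show that the marginal value of length never vanishes. When the length is penalized instead, the same conclusion holds for arbitrary data, with explicit bounds independent of the dimension.
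\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $N\geq 2$ and a number $b\in[0,1)$. A \emph{network} is a Borel set $\Sigma\subset\R^{N}$ with $\Hh(\Sigma)<+\infty$. A unit of distance costs $b$ on the network and $1$ elsewhere. Accordingly, we set
\[
w_{\Sigma}=1-(1-b)\one_{\Sigma},\qquad c_{\Sigma}(K)=\int_{K}w_{\Sigma}\,d\Hh,\qquad d_{\Sigma}(x,y)=\inf c_{\Sigma}(K),
\]
where the infimum is taken over all continua (compact connected sets) $K$ of finite length containing $x$ and $y$. An arc from $x$ to $y$ that attains the infimum is called a \emph{geodesic}. The function $d_{\Sigma}$ satisfies the triangle inequality and $b|x-y|\leq d_{\Sigma}(x,y)\leq|x-y|$, so it is $1$-Lipschitz in each variable.

The demand for transport is a compactly supported Borel probability measure $\pi$ on $\R^{N}\times\R^{N}$, not concentrated on the diagonal. A pair $\omega=(x,y)$ represents a passenger going from $x$ to $y$, and the marginals of $\pi$ are denoted by $\mu_{+}$ and $\mu_{-}$. The average cost of travel is
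\[
\T(\Sigma)=\int d_{\Sigma}(x,y)\,d\pi(x,y).
\]
The problem addressed in this paper is the following.

\begin{problem}\label{P}
Given $l>0$, find a network $\Sigma$ minimizing $\T$ among all networks of length at most $l$.
\end{problem}

In the urban planning model of Buttazzo, Pratelli, Solimini and Stepanov \cite{BPSS}, taken with linear fares, only $\mu_{+}\neq\mu_{-}$ are given. One minimizes $\T(\Sigma)+H(\Hh(\Sigma))$ over $\Sigma$ and over all plans $\pi$ with these marginals, where $H$ is a nondecreasing cost of construction. An optimal network of positive length then solves Problem~\ref{P} for its own optimal plan and its own length. Thus any property of the solutions to Problem~\ref{P} holds in that model for every $H$, including the one that encodes a fixed budget. For the existence theory we refer to \cite{BPSS,PS}; it will not be used here.

A competitor in Problem~\ref{P} may be dense, totally disconnected or unrectifiable. The basic regularity question is whether a solution nevertheless looks like a transportation network: does it lie on finitely many lines, with finitely many junctions, and do these lines have tangents? Qualitative properties such as coverings by Lipschitz curves were studied in \cite{BPSS}, where the finer results concern the plane, and by Paolini and Stepanov \cite{PS}, under structural assumptions on the costs. For linear $H$, Brancolini and Wirth \cite{BW} showed that the model is equivalent to a branched transport problem; see also \cite{LSW}. Connected networks were considered in \cite{BB,BS}. To the best of our knowledge, no finiteness or curvature theorem was available for Problem~\ref{P} in general dimension.

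The difficulty comes from the constraint. When length has a fixed price, a piece of network used by few passengers is not worth its price and is removed. Under a constraint, the price is a Lagrange multiplier, which could be zero. Nothing then obviously prevents infinitely many lightly used lines. The same obstacle is well known in the average distance problem (see \cite{BS,OKK}).

We shall assume that $\mu_{+}$ and $\mu_{-}$ have densities in $L^{q}(\R^{N})$, where
\begin{equation}\label{H}
q>4\ \text{ if }N=2,\qquad q>\frac{N-1}{N-2}\ \text{ if }N\geq 3.
\end{equation}
The plan $\pi$ itself may be singular. For a rectifiable arc $\gamma$, we denote by $\TC(\gamma)$ its total curvature, defined as the total variation of its unit tangent vector. Our main result is as follows.

\begin{theorem}\label{thm main}
Let $N\geq2$, $b\in[0,1)$ and $l>0$, and let $\mu_{\pm}$ have densities in $L^{q}(\R^{N})$ with $q$ as in \eqref{H}. Let $\Sigma$ be a solution to Problem~\ref{P}. Then $\Hh(\Sigma)=l$, and there are finitely many geodesics $\gamma_{1},\dots,\gamma_{k}$ such that:
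\begin{enumerate}[label=(\roman*)]
\item $\Hh\bigl(\Sigma\setminus(\gamma_{1}\cup\dots\cup\gamma_{k})\bigr)=0$;
\item each $\gamma_{i}\cap\gamma_{j}$ is empty, a point or an arc, and $\gamma_{1}\cup\dots\cup\gamma_{k}$ is a finite graph with at most $2k^{2}$ edges;
\item $\TC(\gamma_{i})<+\infty$ for all $i$.
\end{enumerate}
\end{theorem}

In particular, the edges have one-sided tangents at every point, and their tangent is continuous outside a countable set. The proof also gives $\theta>0$ such that almost every point of $\Sigma$ is used by a fraction at least $\theta$ of the passengers, and a uniform bound on the total curvature of their routes. If length has a fixed price, no assumption on $\mu_{\pm}$ is needed and the constants are explicit.

\begin{theorem}\label{thm pen}
Let $\theta\in(0,1]$ and let $\Sigma$ minimize $\T+(1-b)\theta\,\Hh$ among all networks. Then assertions (i)--(iii) of Theorem~\ref{thm main} hold with
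\[
k\leq 1+\frac{4}{\theta}\log\frac{3}{\theta},\qquad \TC(\gamma_{i})\leq\frac{12}{\theta}.
\]
\end{theorem}

Both theorems assert that $\Sigma$ is \emph{contained} in a finite graph. In Theorem~\ref{thm pen} it need not be equal to one, and Theorem~\ref{thm main} is false without some assumption on $\mu_{\pm}$ (Remark~\ref{rem examples}). We do not decide whether, under \eqref{H}, a solution can have infinitely many components; Remark~\ref{rem graph} identifies the only situation in which this could happen. The problem restricted to connected competitors is not treated here.

\medskip
\noindent\textbf{Outline of the proof.} The argument has four steps.

\textit{Step 1.} We choose a geodesic route for each passenger in such a way that any two routes have connected intersection. This is the single path property of branched transport \cite{BCM}. Let $m(z)$ be the fraction of passengers whose route contains $z$. By sampling routes at random, we show that each set $\{m\geq\eta\}$, $\eta>0$, is covered by finitely many of them. This is an $\varepsilon$-net argument in the sense of Haussler and Welzl \cite{HW}; it was applied to shortest paths in finite graphs in \cite{ADFGW}. It remains to bound $m$ from below on $\Sigma$. For this it suffices to show that an extra length $t$ can be used to decrease $\T$ by $ct$.

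\textit{Step 2.} Such a gain is immediate if $m>0$ on a set of positive length outside $\Sigma$. Otherwise we prove that $\Sigma$ splits into connected pieces which do not interact. Each passenger who uses the network walks straight to one piece, rides on it, and walks straight to the destination.

\textit{Step 3.} In the second case we show that dilating one piece by the factor $1+t$ gains $ct$. If it did not, shrinking the piece would free a length of order $t$ at a cost $O(t^{2})$, or $o(t^{7/4})$ when $N=2$. Spending this length on a small star at a well chosen point gains more. The comparison of a second order loss with the gain from a small added set comes from the average distance problem \cite{BS,OKK}. Here it must be made before any regularity is known, and the choice of the point (Lemma~\ref{lem crowd}) is the delicate part.

\textit{Step 4.} We displace the network along a single route. Every passenger joins and leaves this route at most once, so the total force acting on it is at most $2$. By Steps 2 and 3 its tension is bounded from below on $\Sigma$, and this bounds its curvature. Curvature bounds by a balance of forces were obtained for the average distance problem in \cite{LS} and for irrigation patterns in \cite{MS}.

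\section{Preliminaries}

We write $B_{r}(z)$ for the open ball with center $z$ and radius $r$, and $[x,y]$ for a segment. A single point counts as a degenerate arc. A subset of $\R^{N}$ is called null if its $\Hh$-measure is zero. The letters $c$ and $C$ denote positive constants that may change from line to line.

We use the following classical facts (see \cite[Section~4.4]{AT} and, for the localized inequality, \cite[Section~3]{DMT}).

\begin{theorem}\label{thm golab}
A continuum $K\subset\R^{N}$ of finite length is arcwise connected and is the image of a compact interval under a $1$-Lipschitz map. If continua $K_{n}$ converge to $K$ in the Hausdorff distance, then $K$ is a continuum and
\[
\Hh(K\cap U)\leq\liminf_{n\to+\infty}\Hh(K_{n}\cap U)\quad\text{for every open }U\subset\R^{N}.
\]
\end{theorem}

\subsection{Routes and flux}

Throughout this section $\Sigma$ is an arbitrary network.

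\begin{lemma}\label{lem routes}
There is a Borel map $(x,y)\mapsto\gamma_{x,y}$ from $\R^{N}\times\R^{N}$ to the space of compact sets such that:
\begin{enumerate}[label=(\roman*)]
\item $\gamma_{x,y}=\gamma_{y,x}$ is a geodesic from $x$ to $y$, of length at most $|x-y|+\Hh(\Sigma)$;
\item if $z,z'\in\gamma_{x,y}$, then the subarc of $\gamma_{x,y}$ between $z$ and $z'$ is $\gamma_{z,z'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_{n})_{n\geq2}$ be a uniformly dense sequence in the set of nonnegative continuous functions with compact support. Put
\[
J_{0}=c_{\Sigma},\qquad J_{1}=\Hh,\qquad J_{n}(K)=\int_{K}f_{n}\,d\Hh\quad(n\geq2).
\]
These functionals are lower semicontinuous on continua of finite length (Lemma~\ref{lem lsc}). Let $\mathcal{K}_{-1}$ be the compact set of continua containing $x,y$ and having length at most $|x-y|+\Hh(\Sigma)$. It includes every continuum $K\ni x,y$ of finite length with $c_{\Sigma}(K)\leq|x-y|$. For $n\geq0$, let $\mathcal{K}_{n}$ be the set of minimizers of $J_{n}$ in $\mathcal{K}_{n-1}$. These sets are nonempty, compact and nested. An element $K$ of their intersection minimizes the sequence $(J_{n}(K))_{n\geq0}$, in the lexicographic order, among all continua of finite length containing $x$ and $y$.

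Such a $K$ contains an arc from $x$ to $y$. It is equal to this arc, since otherwise the arc would have no larger $J_{0}$ and smaller $J_{1}$. The numbers $J_{n}(K)$ determine the restriction of $\Hh$ to $K$, and hence $K$. So $K$ is unique; we call it $\gamma_{x,y}$. This gives (i).

Let $\sigma$ be the subarc in (ii), and let $K'$ be the continuum obtained from $\gamma_{x,y}$ by replacing $\sigma$ with $\gamma_{z,z'}$. For all $n$,
\[
J_{n}(K')\leq J_{n}(\gamma_{x,y})-J_{n}(\sigma)+J_{n}(\gamma_{z,z'}).
\]
If $\sigma\neq\gamma_{z,z'}$, then $K'$ is lexicographically strictly better than $\gamma_{x,y}$, which is impossible. This proves (ii).

Finally, the projection of a Borel set with compact sections is Borel \cite[Theorem~18.18]{Kechris}. By induction on $n$, the minimum of $J_{n}$ over $\mathcal{K}_{n-1}$ is a Borel function of $(x,y)$, and $\{(x,y,K):K\in\mathcal{K}_{n}\}$ is a Borel set. Hence our map has a Borel graph, and it is Borel \cite[Theorem~14.12]{Kechris}.
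\end{proof}

\begin{defn}
The arcs $\gamma_{\omega}=\gamma_{x,y}$ are called \emph{routes}. The \emph{flux} at $z\in\R^{N}$ is
\[
m(z)=\pi(\{\omega:z\in\gamma_{\omega}\}).
\]
\end{defn}

By Lemma~\ref{lem routes}~(ii), the intersection of two routes is empty or is a common, possibly degenerate, subarc. By Fubini's theorem,
\begin{equation}\label{fubini}
\int\Hh(\gamma_{\omega}\cap E)\,d\pi(\omega)=\int_{E}m\,d\Hh
\end{equation}
for every network $E$. In the sequel the routes and the flux always refer to $\Sigma$, even when other networks are considered. If $\Sigma'$ is another network and the passengers keep their routes, then \eqref{fubini} gives
\begin{equation}\label{exchange}
\T(\Sigma')\leq\int c_{\Sigma'}(\gamma_{\omega})\,d\pi=\T(\Sigma)+(1-b)\int_{\Sigma\setminus\Sigma'}m\,d\Hh-(1-b)\int_{\Sigma'\setminus\Sigma}m\,d\Hh.
\end{equation}
We shall also use that a network contains Borel subsets of any smaller length.

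\subsection{Covering the superlevel sets of the flux}

\begin{lemma}\label{lem cover}
Let $\eta\in(0,1]$ and let $k>\frac{4}{\eta}\log\frac{3}{\eta}$ be an integer. In any set of full $\pi$-measure there are $\omega_{1},\dots,\omega_{k}$ such that $\{m\geq\eta\}\subset\gamma_{\omega_{1}}\cup\dots\cup\gamma_{\omega_{k}}$.
\end{lemma}

\begin{proof}
Since routes are closed, it suffices to cover a countable dense subset $D$ of $\{m\geq\eta\}$. Let $\omega_{0},\omega_{1},\dots,\omega_{k}$ be independent with law $\pi$. Call a point \emph{uncovered} if it belongs to none of $\gamma_{\omega_{1}},\dots,\gamma_{\omega_{k}}$.

Fix $\omega_{0}$ and identify $\gamma_{\omega_{0}}$ with an interval. Each nonempty set $I_{\omega}=\gamma_{\omega}\cap\gamma_{\omega_{0}}$ is a closed subinterval. The distributions of its left and right endpoints add up to a measure $\nu$ of mass at most $2$. Cutting at the quantiles of $\nu$, we partition $\gamma_{\omega_{0}}$ into at most $8/\eta+1\leq9/\eta$ cells, each of which is a point or an interval of $\nu$-measure at most $\eta/2$.

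Let $Q$ be a cell containing a point $z\in D$. If $z\in I_{\omega}$, then either $Q\subset I_{\omega}$, or $Q$ is an interval cell containing an endpoint of $I_{\omega}$. Hence $\pi(\{\omega:Q\subset I_{\omega}\})\geq\eta/2$. It follows that
\[
\mathbb{P}(\gamma_{\omega_{0}}\text{ contains an uncovered point of }D)\leq\frac{9}{\eta}\,e^{-k\eta/2}<\eta .
\]
On the other hand, if $\omega_{1},\dots,\omega_{k}$ are given and leave a point of $D$ uncovered, then $\gamma_{\omega_{0}}$ contains this point with probability at least $\eta$. So with positive probability no point of $D$ is uncovered.
\end{proof}

\section{The marginal value of length}\label{sec value}

In this section $\Sigma$ is a solution to Problem~\ref{P} and \eqref{H} holds. Put $M=\{m>0\}$. We distinguish two cases:
\[
\text{(A)}\quad\Hh(M\setminus\Sigma)>0,\qquad\qquad\text{(B)}\quad\Hh(M\setminus\Sigma)=0 .
\]
In case (A), Lemma~\ref{lem cover} provides $\eta_{0}\in(0,1]$ and a network $F$ such that
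\begin{equation}\label{F}
F\cap\Sigma=\emptyset,\qquad\Hh(F)>0,\qquad m\geq\eta_{0}\ \text{ on }F.
\end{equation}
By \eqref{exchange}, adding a subset of $F$ decreases $\T$ in proportion to its length. Our aim is to find a substitute for this operation in case (B).

For the rest of the section we assume (B). Replacing $\Sigma$ by $\Sigma\cup M$ changes neither $c_{\Sigma}$ nor the routes, so in case (B) we always suppose that $M\subset\Sigma$.

\subsection{Decomposition into connected pieces}

\begin{lemma}\label{lem pieces}
There is a nonempty, at most countable family of Borel sets $S_{j}\subset M$, and there are disjoint Borel sets of passengers $P_{j}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\overline{S_{j}}$ is a continuum and $0<\Hh(S_{j})=\Hh(\overline{S_{j}})\leq l$. The sets $S_{i}\cap S_{j}$, $i\neq j$, and the set $M\setminus\bigcup_{j}S_{j}$ are null.
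\item For $\omega=(x,y)\in P_{j}$, the route consists of three consecutive subarcs,
\[
\gamma_{\omega}=[x,p_{\omega}]\cup\rho_{\omega}\cup[p'_{\omega},y].
\]
The two segments meet $\Sigma$ in null sets, and $\rho_{\omega}$ is a nondegenerate arc contained in $S_{j}$, except possibly for its endpoints. These endpoints are Borel functions of $\omega$.
\item For $\pi$-a.e.\ $\omega\notin\bigcup_{j}P_{j}$, the route is a segment meeting $\Sigma$ in a null set.
\item $m(z)=\pi(\{\omega\in P_{j}:z\in\rho_{\omega}\})$ for $\Hh$-a.e.\ $z\in S_{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem cover}, $M$ is covered by countably many routes. Let $Z$ be a countable set containing a dense subset of each of them. Since two routes meet along a subarc, we have:
\begin{equation}\label{star}
\text{a route meeting $M$ in positive length contains infinitely many points of $Z$.}
\end{equation}
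Say that two distinct points $z,z'\in Z$ are \emph{linked} if $\pi(\{\omega:z,z'\in\gamma_{\omega}\})>0$. In this case Lemma~\ref{lem routes}~(ii) shows that $\gamma_{z,z'}\subset M$, and that any two distinct points of $Z\cap\gamma_{z,z'}$ are linked. We discard the passengers whose route contains two distinct unlinked points of $Z$, and those whose route meets $\Sigma\setminus M$ in positive length. They form a $\pi$-null set, by the countability of $Z$ and by \eqref{fubini}.

Consider the graph with vertex set $Z$ whose edges are the linked pairs. Let $Z_{j}$ be its connected components with at least two vertices. Let $S_{j}$ be the union of the arcs $\gamma_{z,z'}$ over the linked pairs in $Z_{j}$, and let $P_{j}$ be the set of remaining passengers whose route contains at least two points of $Z_{j}$. If $\omega\in P_{j}$, then $Z\cap\gamma_{\omega}\subset Z_{j}$. So the sets $P_{j}$ are disjoint.

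The set $S_{j}\subset\Sigma$ is bounded and is an increasing union of continua. By Theorem~\ref{thm golab}, its closure is a continuum of the same length. Suppose that an arc defining $S_{i}$ and an arc defining $S_{j}$ meet in positive length. By \eqref{star}, their common subarc contains a point of $Z$. This point lies in $Z_{i}\cap Z_{j}$, whence $i=j$.

For $\omega\in P_{j}$, let $\rho_{\omega}$ be the smallest subarc of $\gamma_{\omega}$ containing $Z\cap\gamma_{\omega}$. Each of its points, except possibly the endpoints, lies between two linked points of $Z_{j}$ and thus belongs to $S_{j}$. The endpoints are Borel in $\omega$, because $Z$ is countable and $z$ precedes $z'$ on $\gamma_{\omega}$ exactly when $z\in\gamma_{x,z'}$. Each of the two remaining subarcs contains at most one point of $Z$. By \eqref{star} it meets $M$, and hence $\Sigma$, in a null set. Its length is then equal to its cost, which is at most the distance between its endpoints, so it is a segment. This proves (ii). The same argument proves (iii), since a remaining passenger outside $\bigcup_{j}P_{j}$ has at most one point of $Z$ on the route.

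By Fubini's theorem, (ii) and (iii) imply (iv), and also that $m=0$ a.e.\ on $\Sigma\setminus\bigcup_{j}S_{j}$. Thus $M\setminus\bigcup_{j}S_{j}$ is null.

It remains to see that the family is nonempty. Otherwise $\T(\Sigma)=\int|x-y|\,d\pi$ by (iii). Take $(x_{0},y_{0})$ in the support of $\pi$ with $x_{0}\neq y_{0}$, and let $\Sigma'\subset[x_{0},y_{0}]$ be a nondegenerate segment of length at most $l$. Then $d_{\Sigma'}(x,y)<|x-y|$ in a neighborhood of $(x_{0},y_{0})$. So $\T(\Sigma')<\T(\Sigma)$, a contradiction.
\end{proof}

\subsection{Dilation of one piece}

Fix $j$ and write $S=S_{j}$, $P=P_{j}$, $p=p_{\omega}$, $p'=p'_{\omega}$. For $|t|<1/2$, define
\[
\Sigma^{t}=(\Sigma\setminus S)\cup(1+t)S,\qquad
\Psi(t)=\int_{P}\Bigl(|x-(1+t)p|+(1+t)\,b\,\Hh(\rho_{\omega})+|y-(1+t)p'|\Bigr)d\pi .
\]
The passengers in $P$ can ride along $(1+t)\rho_{\omega}$. Almost all the others meet $S$ in a null set and can keep their routes. Therefore
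\begin{equation}\label{dilation}
\Hh(\Sigma^{t})\leq\Hh(\Sigma)+t\,\Hh(S),\qquad\T(\Sigma^{t})\leq\T(\Sigma)+\Psi(t)-\Psi(0).
\end{equation}

\begin{lemma}\label{lem taylor}
The function $\Psi$ is differentiable at $0$, and as $t\to0$,
\[
\Psi(t)-\Psi(0)-t\Psi'(0)=
\begin{cases}
O(t^{2})&\text{if }N\geq3,\\
o(|t|^{7/4})&\text{if }N=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $q<+\infty$. By Theorem~\ref{thm golab}, for $r\leq1$ the set $\overline{S}$ is covered by $C/r$ balls of radius $r$. H\"older's inequality then gives, for all $r>0$,
\begin{equation}\label{tube}
\mu_{\pm}(\{\dist(\cdot,S)<r\})\leq Cr^{\sigma},\qquad\sigma=(N-1)\Bigl(1-\frac1q\Bigr).
\end{equation}
By \eqref{H}, we have $\sigma>1$ if $N\geq3$, and $3/4<\sigma<1$ if $N=2$. For $v,h\in\R^{N}$ with $v\neq0$,
\begin{equation}\label{norm}
0\leq|v-h|-|v|+\frac{v\cdot h}{|v|}\leq2\min\Bigl\{|h|,\frac{|h|^{2}}{|v|}\Bigr\}.
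\end{equation}
We apply this with $v=x-p$, $h=tp$, and with $v=y-p'$, $h=tp'$. Since $p,p'\in\overline{S}$, the difference between $\Psi(t)-\Psi(0)$ and a linear function of $t$ is bounded by
\[
C\sum_{\pm}\int\min\Bigl\{|t|,\frac{t^{2}}{\dist(\cdot,S)}\Bigr\}\,d\mu_{\pm}
=Ct^{2}\sum_{\pm}\int_{|t|}^{+\infty}\mu_{\pm}(\{\dist(\cdot,S)<r\})\,\frac{dr}{r^{2}} .
\]
By \eqref{tube}, this is $O(t^{2})$ if $\sigma>1$ and $O(|t|^{1+\sigma})$ if $\sigma<1$.
\end{proof}

\subsection{A boarding point shared by many passengers}

By Lemma~\ref{lem pieces}~(iv) and \eqref{tube}, there are $z_{0}\in S$, $R>0$ and a bounded Borel set $P_{0}\subset P$ of positive measure such that
\[
z_{0}\in\rho_{\omega}\quad\text{and}\quad\dist(x,S)\geq R\qquad\text{for all }\omega\in P_{0}.
\]
Let $u=d_{S}(\cdot,z_{0})$ be the cost of reaching $z_{0}$ when only $S$ is available. For $\omega\in P_{0}$,
\[
u(x)\geq d_{\Sigma}(x,z_{0})=|x-p|+b\,\Hh(\gamma_{p,z_{0}})\geq|x-p|+u(p)\geq u(x).
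\]
Hence $u(p)=b\,\Hh(\gamma_{p,z_{0}})$ and $u(x)=|x-p|+u(p)$. The extra cost for $\omega$ of walking first to a point $z\in\R^{N}$ is
\[
\delta_{\omega}(z)=|x-z|+u(z)-u(x).
\]
This function of $z$ is nonnegative and $2$-Lipschitz, and it vanishes at $p_{\omega}$. The pigeonhole principle gives, for small $h$, a point where $\delta_{\omega}\leq h$ for a set of passengers of measure $ch$. We need more.

\begin{lemma}\label{lem crowd}
There are positive numbers $h_{n}\to0$, points $z_{n}\in\R^{N}$ and Borel sets $Q_{n}\subset P_{0}$ such that
\[
\sup_{\omega\in Q_{n}}|p_{\omega}-z_{n}|\to0,\qquad\delta_{\omega}(z_{n})\leq h_{n}\ \text{ for }\omega\in Q_{n},\qquad\frac{\pi(Q_{n})}{h_{n}}\to+\infty .
\]
If $N=2$, they can be chosen so that $\pi(Q_{n})\geq ch_{n}^{3/4}$.
\end{lemma}

\begin{proof}
\textit{Step 1. Any dimension.} Let $\varphi:[0,L]\to\overline{S}$ be a $1$-Lipschitz surjection. Put $s_{\omega}=\min\varphi^{-1}(p_{\omega})$, and let $\nu$ be the image under $\omega\mapsto s_{\omega}$ of the restriction of $\pi$ to $P_{0}$.

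Suppose that $\nu$ is not absolutely continuous. Then there are $s_{n}\in[0,L]$ and $r_{n}\to0$ such that $\nu([s_{n}-r_{n},s_{n}+r_{n}])/r_{n}\to+\infty$. We take $z_{n}=\varphi(s_{n})$, $h_{n}=2r_{n}$ and $Q_{n}=\{\omega\in P_{0}:|s_{\omega}-s_{n}|\leq r_{n}\}$.

Suppose now that $\nu$ is absolutely continuous. Choose $s_{0}\in(0,L)$ at which $\nu$ has positive density and both $\varphi$ and $u\circ\varphi$ are differentiable. Let $f_{\omega}=\delta_{\omega}\circ\varphi$. Since $|x-\varphi(s_{0})|\geq R$, inequality \eqref{norm} shows that the functions $f_{\omega}$ are differentiable at $s_{0}$ uniformly in $\omega\in P_{0}$. That is, there are numbers $a_{\omega}$ and a positive function $\varepsilon(r)$, independent of $\omega$ and tending to $0$ with $r$, such that
\[
|f_{\omega}(s)-f_{\omega}(s_{0})-a_{\omega}(s-s_{0})|\leq r\varepsilon(r)\quad\text{for }|s-s_{0}|\leq2r .
\]
If $r$ is small and $|s_{\omega}-s_{0}|\leq r$, then $f_{\omega}\geq0$ and $f_{\omega}(s_{\omega})=0$ imply
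\[
f_{\omega}(s_{0})\leq f_{\omega}(s_{0})+f_{\omega}(2s_{\omega}-s_{0})-2f_{\omega}(s_{\omega})\leq3r\varepsilon(r).
\]
These passengers have measure at least $cr$. We conclude by taking $r_{n}\to0$, $z_{n}=\varphi(s_{0})$ and $h_{n}=3r_{n}\varepsilon(r_{n})$.

\textit{Step 2. The plane.} Let $r>0$ be small. As $\overline{S}$ is covered by $C/r$ discs of radius $r$ centered on it, there are $\zeta\in\overline{S}$ and a Borel set $Q\subset P_{0}$ with $\pi(Q)\geq cr$ such that $p_{\omega}\in\overline{B}_{r}(\zeta)$ for $\omega\in Q$. Let $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and write $(x-\zeta)/|x-\zeta|=e(\vartheta_{\omega})$ with $\vartheta_{\omega}\in[0,2\pi)$. For $\vartheta\in\R$ and $z\in\overline{B}_{r}(\zeta)$, set
\[
G(\vartheta,z)=e(\vartheta)\cdot(z-\zeta)-u(z)+\frac{r\vartheta^{2}}{2},\qquad\psi(\vartheta)=\max_{z\in\overline{B}_{r}(\zeta)}G(\vartheta,z).
\]
Both functions are convex in $\vartheta$. By \eqref{norm}, for $\omega\in Q$ and $z\in\overline{B}_{r}(\zeta)$,
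\begin{equation}\label{excess}
\delta_{\omega}(z)=\delta_{\omega}(z)-\delta_{\omega}(p_{\omega})\leq G(\vartheta_{\omega},p_{\omega})-G(\vartheta_{\omega},z)+Cr^{2}\leq\psi(\vartheta_{\omega})-G(\vartheta_{\omega},z)+Cr^{2}.
\end{equation}
Let $z(\vartheta)$ be a point where the maximum defining $\psi(\vartheta)$ is attained, and put $\xi(\vartheta)=(\partial_{\vartheta}G)(\vartheta,z(\vartheta))$. This is a subgradient of $\psi$ at $\vartheta$. So $\xi$ is nondecreasing, and $|\xi|\leq8r$ on $[0,2\pi)$. The increasing function $\vartheta+\xi(\vartheta)/r$ therefore maps $[0,2\pi)$ into a fixed bounded interval. Cutting this interval into pieces of length $\sqrt r$, we split $[0,2\pi)$ into at most $C/\sqrt r$ intervals, in each of which
\[
|\vartheta-\vartheta'|\leq\sqrt r\quad\text{and}\quad|\xi(\vartheta)-\xi(\vartheta')|\leq r\sqrt r .
\]
One of them, say $I$, contains $\vartheta_{\omega}$ for a subset of $Q$ of measure at least $cr^{3/2}$. Fix $\vartheta'\in I$. For $\vartheta\in I$, the convexity of $G(\cdot,z(\vartheta'))$ and of $\psi$ gives
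\[
\psi(\vartheta)-G(\vartheta,z(\vartheta'))\leq\psi(\vartheta)-\psi(\vartheta')-\xi(\vartheta')(\vartheta-\vartheta')\leq(\xi(\vartheta)-\xi(\vartheta'))(\vartheta-\vartheta')\leq r^{2}.
\]
By \eqref{excess}, we have $\delta_{\omega}(z(\vartheta'))\leq Cr^{2}$ and $|p_{\omega}-z(\vartheta')|\leq2r$ on a set of measure at least $cr^{3/2}$. It remains to take $r_{n}\to0$ and $h_{n}=Cr_{n}^{2}$.
\end{proof}

We can now prove that enlarging a piece yields a gain of first order.

\begin{prop}\label{prop value}
In case (B), $\Psi'(0)<0$ for every piece $S=S_{j}$.
\end{prop}

\begin{proof}
Assume that $\Psi'(0)\geq0$. Fix a finite set $\mathcal{V}$ of unit vectors such that $\max_{v\in\mathcal{V}}e\cdot v\geq(1+b)/2$ for every unit vector $e$. Let $h=h_{n}$, $z=z_{n}$ and $Q=Q_{n}$ be given by Lemma~\ref{lem crowd}, with $n$ large. Put
\[
a=\frac{8h}{1-b},\qquad t=\frac{a\,\#\mathcal{V}}{\Hh(S)},\qquad\hat z=(1-t)z,\qquad\Sigma'=\Sigma^{-t}\cup\bigcup_{v\in\mathcal{V}}[\hat z,\hat z+av].
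\]
By \eqref{dilation}, $\Hh(\Sigma')\leq l$.

The passengers outside $Q$ travel as in the proof of \eqref{dilation}. For $\omega\in Q$ we have $|x-\hat z|\geq R/2$, and we choose $v\in\mathcal{V}$ with $v\cdot(x-\hat z)\geq\frac{1+b}{2}|x-\hat z|$. By \eqref{norm}, walking to $\hat z+av$ and riding to $\hat z$ costs at most
\[
|x-\hat z|-\frac{1+b}{2}\,a+Ca^{2}+ba\leq|x-\hat z|-4h+Ch^{2}.
\]
From $\hat z$ the passenger reaches $(1-t)z_{0}$ at cost at most $(1-t)u(z)$, because $\Sigma'\supset(1-t)S$. The passenger then rides along $(1-t)\gamma_{z_{0},p'}$ and walks to $y$. Recall that $b\,\Hh(\rho_{\omega})=u(p)+b\,\Hh(\gamma_{z_{0},p'})$. So the total cost exceeds the integrand of $\Psi(-t)$ by at most
\begin{multline*}
|x-(1-t)z|-|x-(1-t)p|+(1-t)(u(z)-u(p))-4h+Ch^{2}\\
\leq\delta_{\omega}(z)+Ct|z-p|-4h+Ch^{2}\leq-2h .
\end{multline*}
For the first inequality we used that $u$ is $1$-Lipschitz, and that $(t,\zeta)\mapsto|x-(1-t)\zeta|$ has uniformly bounded second derivatives for small $t$ and $\zeta\in[p,z]$. The second inequality holds for large $n$, since $t\leq Ch$ and $|z-p|\to0$ uniformly on $Q$.

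By the optimality of $\Sigma$ and the assumption $\Psi'(0)\geq0$, we obtain
\[
2h\,\pi(Q)\leq\Psi(-t)-\Psi(0)\leq\Psi(-t)-\Psi(0)+t\Psi'(0).
\]
Lemma~\ref{lem taylor} now gives $\pi(Q_{n})=O(h_{n})$ if $N\geq3$, and $\pi(Q_{n})=o(h_{n}^{3/4})$ if $N=2$. Both contradict Lemma~\ref{lem crowd}.
\end{proof}

For later use, we associate with the piece $S_{j}$ the number
\[
\lambda_{j}=-\frac{\Psi'(0)}{\Hh(S_{j})}>0 .
\]

\section{Lower bound on the flux}

\begin{theorem}\label{thm flux}
Under the assumptions of Theorem~\ref{thm main}, $\Hh(\Sigma)=l$ and there is $\theta\in(0,1]$ such that $m\geq\theta$ at $\Hh$-a.e.\ point of $\Sigma$. In case (B) there are at most $1/\theta$ pieces $S_{j}$.
\end{theorem}

\begin{proof}
If $\Hh(\Sigma)<l$, we get a better admissible network by adding a small subset of $F$ in case (A), or by taking $\Sigma^{t}$ with small $t>0$ in case (B). So $\Hh(\Sigma)=l$.

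Let $\eta>0$ be such that $\Sigma\cap\{m\leq\eta\}$ has positive length. We have to bound $\eta$ from below.

In case (A), replace a subset of $\Sigma\cap\{m\leq\eta\}$ by a subset of $F$ of the same positive length. Then \eqref{exchange} and \eqref{F} give $\eta\geq\eta_{0}$.

In case (B), fix a piece $S=S_{j}$. For small $t>0$, choose $E\subset\Sigma\cap\{m\leq\eta\}$ with $\Hh(E)=t\,\Hh(S)$. The network
\[
\bigl(\Sigma\setminus(S\cup E)\bigr)\cup(1+t)(S\setminus E)
\]
has length at most $l$. Let the passengers travel as in the proof of \eqref{dilation}. The removal of $E$ costs a passenger at most $(1+t)(1-b)\Hh(\gamma_{\omega}\cap E)$. By optimality and \eqref{fubini},
\[
0\leq\Psi(t)-\Psi(0)+(1+t)(1-b)\,\eta\,t\,\Hh(S).
\]
Dividing by $t$ and letting $t\to0$, we get $\eta\geq\lambda_{j}/(1-b)$.

Finally, Lemma~\ref{lem pieces}~(iv) shows that $\pi(P_{i})\geq\theta$ for every $i$, and the sets $P_{i}$ are disjoint.
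\end{proof}

\section{Proof of the regularity theorems}

\subsection{Variations along a route}

Let $\Sigma$ be a network and $\gamma$ a nondegenerate route. Let $g:[0,\ell]\to\gamma$ be its parametrization by arc length, and put $\tau=g'$. For a Lipschitz map $Y:[0,\ell]\to\R^{N}$, with no condition at the endpoints, and for a network $\Sigma'$, define
\[
\A_{\Sigma'}(Y)=\int_{0}^{\ell}w_{\Sigma'}(g)\,m(g)\,\tau\cdot Y'\,ds,\qquad
\Ll_{\Sigma'}(Y)=\int_{0}^{\ell}\one_{\Sigma'}(g)\,\tau\cdot Y'\,ds .
\]
We omit the index when $\Sigma'=\Sigma$. If $\Sigma'$ differs from $\Sigma$ by a set of length $O(t)$, then $\A_{\Sigma'}(Y)=\A(Y)+O(t)$ and $\Ll_{\Sigma'}(Y)=\Ll(Y)+O(t)$.

For $t>0$, let $g_{t}=g+tY$, and let $\Sigma'_{t}$ be a Borel set which agrees up to a null set with
\[
(\Sigma'\setminus\gamma)\cup g_{t}\bigl(g^{-1}(\Sigma')\bigr).
\]

\begin{lemma}\label{lem move}
There is a constant $C$, depending only on $Y$, such that
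\begin{equation}\label{move length}
\Hh(\Sigma'_{t})\leq\Hh(\Sigma')+t\Ll_{\Sigma'}(Y)+Ct^{2}
\end{equation}
and, for all $z,z'\in\R^{N}$,
\begin{equation}\label{move one}
d_{\Sigma'_{t}}(z,z')\leq c_{\Sigma'}(\gamma_{z,z'})+t\int_{g^{-1}(\gamma_{z,z'})}w_{\Sigma'}(g)\,\tau\cdot Y'\,ds+2t\|Y\|_{\infty}+Ct^{2}.
\end{equation}
Consequently,
\begin{equation}\label{move all}
\T(\Sigma'_{t})\leq\int c_{\Sigma'}(\gamma_{\omega})\,d\pi+t\bigl(\A_{\Sigma'}(Y)+2\|Y\|_{\infty}\bigr)+Ct^{2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|g_{t}'|\leq1+t\,\tau\cdot Y'+t^{2}|Y'|^{2}/2$, which gives \eqref{move length}. The set $I=g^{-1}(\gamma_{z,z'})$ is empty or is a closed interval. If it is empty, \eqref{move one} is clear. Otherwise, replace the subarc $g(I)$ of $\gamma_{z,z'}$ by $g_{t}(I)$ together with the segments $[g(s),g_{t}(s)]$ at the two endpoints $s$ of $I$. The result is a continuum containing $z$ and $z'$. The two segments cost at most $2t\|Y\|_{\infty}$, and $g_{t}(I)$ costs at most $\int_{I}w_{\Sigma'}(g)|g_{t}'|\,ds$. This proves \eqref{move one}. Integration with respect to $\pi$ gives \eqref{move all}.
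\end{proof}

\subsection{Control of the curvature}

\begin{prop}\label{prop curvature}
Under the assumptions of Theorem~\ref{thm main}, there is $\kappa\in(0,1]$ such that $\TC(\gamma_{\omega})\leq16/\kappa$ for $\pi$-a.e.\ $\omega$.
\end{prop}

\begin{proof}
In case (A), let $\kappa=(1-b)\eta_{0}$ and let $\gamma$ be any nondegenerate route. In case (B), let $\kappa=\min\{1,\min_{j}\lambda_{j}\}$, which is positive by Theorem~\ref{thm flux}, and let $\gamma=\rho_{\omega_{0}}$ for some $j$ and some $\omega_{0}\in P_{j}$. We shall prove that $\TC(\gamma)\leq12/\kappa$. This suffices: in case (B), by Lemma~\ref{lem pieces}, almost every route is a segment or is obtained from such a $\gamma$ by attaching two segments, and these add at most $4$ to the total curvature.

\textit{Step 1.} We claim that, for every Lipschitz map $Y$,
\begin{equation}\label{claim}
\A(Y)+2\|Y\|_{\infty}+\max\{\Ll(Y),\kappa\Ll(Y)\}\geq0 .
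\end{equation}

Suppose first that $\Ll(Y)\geq0$, and let $\varepsilon>0$. Let $\Sigma'$ be obtained by removing from $\Sigma$ a set of length $t(\Ll(Y)+\varepsilon)$. By \eqref{move length}, $\Sigma'_{t}$ is admissible for small $t$. Since $m\leq1$, inequalities \eqref{exchange} and \eqref{move all} yield
\[
0\leq t\bigl(\Ll(Y)+\varepsilon+\A(Y)+2\|Y\|_{\infty}\bigr)+O(t^{2}),
\]
and \eqref{claim} follows.

Suppose next that $\Ll(Y)<0$, and let $0<\beta<-\Ll(Y)$. It is enough to show that
\begin{equation}\label{beta}
\A(Y)+2\|Y\|_{\infty}\geq\kappa\beta .
\end{equation}
In case (A), let $\Sigma'$ be obtained by adding to $\Sigma$ a subset of $F$ of length $t\beta$. Again $\Sigma'_{t}$ is admissible for small $t$, and \eqref{beta} follows from \eqref{exchange}, \eqref{F} and \eqref{move all}.

In case (B), write $S=S_{j}$ and apply Lemma~\ref{lem move} to $\Sigma'=S$. Since $\gamma\subset S\subset\Sigma$ up to two points, we have $\A_{S}=\A$ and $\Ll_{S}=\Ll$. Put $t'=t\beta/\Hh(S)$. By \eqref{move length}, the network
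\[
(\Sigma\setminus S)\cup(1+t')S_{t}
\]
is admissible for small $t$. Almost all passengers outside $P_{j}$ can keep their routes at no extra cost. A passenger in $P_{j}$ pays at most
\[
|x-(1+t')p|+(1+t')\,d_{S_{t}}(p,p')+|y-(1+t')p'| .
\]
We bound $d_{S_{t}}(p,p')$ by \eqref{move one}, where $\gamma_{p,p'}=\rho_{\omega}$, and integrate over $P_{j}$ using Lemma~\ref{lem pieces}~(iv). This gives
\[
0\leq\Psi(t')-\Psi(0)+t\bigl(\A(Y)+2\|Y\|_{\infty}\bigr)+O(t^{2})=t\bigl(\A(Y)+2\|Y\|_{\infty}-\lambda_{j}\beta\bigr)+o(t).
\]
Thus \eqref{beta} holds, and the claim is proved.

\textit{Step 2.} The set of pairs $(\A(Y)+2\|Y\|_{\infty}+a,\ \Ll(Y))$, with $Y$ Lipschitz and $a\geq0$, is a convex cone in $\R^{2}$. By \eqref{claim}, it does not meet the open convex cone
\[
\{(\xi_{1},\xi_{2}):\xi_{1}+\xi_{2}<0,\ \xi_{1}+\kappa\xi_{2}<0\}.
\]
Hence some nonzero linear form is nonnegative on the first cone and nonpositive on the second. The latter condition makes it a positive multiple of $\xi_{1}+\lambda\xi_{2}$ for some $\lambda\in[\kappa,1]$. Using both $Y$ and $-Y$, we obtain
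\begin{equation}\label{force}
\Bigl|\int_{0}^{\ell}\bigl(w_{\Sigma}(g)\,m(g)+\lambda\one_{\Sigma}(g)\bigr)\,\tau\cdot Y'\,ds\Bigr|\leq2\|Y\|_{\infty}\quad\text{for all Lipschitz }Y.
\end{equation}
The weight in \eqref{force} is nonnegative, and it is at least $\kappa$ on $g^{-1}(\Sigma)$. By Lemma~\ref{lem bv}, $\TC(\gamma)\leq12/\kappa$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By Theorem~\ref{thm flux}, $\Hh(\Sigma)=l$ and $\Sigma\subset\{m\geq\theta\}$ up to a null set. By Lemma~\ref{lem cover} and Proposition~\ref{prop curvature}, the set $\{m\geq\theta\}$ is covered by finitely many routes $\gamma_{1},\dots,\gamma_{k}$ of finite total curvature. This gives (i) and (iii). Degenerate routes may be discarded.

Any two of these routes meet, if at all, along a common subarc. Cut each $\gamma_{i}$ at the endpoints of the subarcs $\gamma_{i}\cap\gamma_{j}$, $j\neq i$. This produces at most $2k-1$ arcs, and along the interior of each of them the set of routes passing through a point is constant. The arcs are maximal with this property. Hence two of them, taken from any two routes, coincide or meet only at endpoints. They are the edges of a graph as in (ii).
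\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm pen}]
Put $\lambda=(1-b)\theta$. Using \eqref{exchange} with $\Sigma'=\Sigma\cap\{m\geq\theta\}$, we see that $m\geq\theta$ a.e.\ on $\Sigma$. Lemma~\ref{lem cover} gives (i) with the stated bound on $k$, and (ii) follows as above. For any nondegenerate route, \eqref{move length} and \eqref{move all} with $\Sigma'=\Sigma$ give $\A(Y)+\lambda\Ll(Y)+2\|Y\|_{\infty}\geq0$ for all $Y$. This is \eqref{force}. Almost everywhere on $g^{-1}(\Sigma)$ the weight is at least $b\theta+\lambda=\theta$, so Lemma~\ref{lem bv} gives $\TC(\gamma_{i})\leq12/\theta$.
\end{proof}

\begin{rem}\label{rem graph}
In Theorem~\ref{thm main}, let $\theta_{+}$ be the essential infimum of $m$ on $\Sigma$, and let $\theta_{-}$ be its essential supremum off $\Sigma$, both with respect to $\Hh$. By \eqref{exchange}, $\theta_{-}\leq\theta_{+}$. Along a route, $m\circ g$ is an average of indicator functions of intervals, so its variation is at most $2$. If $\theta_{-}<\theta_{+}$, it follows that $g^{-1}(\Sigma)$ is a finite union of intervals up to a null set. Thus $\Sigma$ is itself a finite graph, up to a null set, unless $\theta_{-}=\theta_{+}$. In case (B) it always is.
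\end{rem}

\begin{rem}\label{rem examples}
Let $\pi$ be the Dirac mass at $(0,e)$, where $|e|=1$, and let $\theta=1$. Since $d_{\Sigma}(0,e)\geq1-(1-b)\Hh(\Sigma)$, every Borel subset of $[0,e]$ is a minimizer in Theorem~\ref{thm pen}. So containment cannot be improved to equality there.

Next, take nondegenerate segments $[x_{j},y_{j}]$, $j\geq1$, with pairwise distinct directions and total length $l$, whose midpoints are dense in a cube. Let $\pi$ give mass $2^{-j}$ to $(x_{j},y_{j})$. The union of the segments solves Problem~\ref{P}, because every passenger pays the least possible amount $b|x_{j}-y_{j}|$. It is not contained in a finite graph up to a null set. So Theorem~\ref{thm main} fails for general $\mu_{\pm}$. We do not claim that the exponents in \eqref{H} are optimal.
\end{rem}

\appendix
\section{Auxiliary results}

The first lemma is standard; see \cite{LSW} for related statements.

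\begin{lemma}\label{lem lsc}
Let $\Sigma$ be a network and let $f\geq0$ be continuous. The functionals $c_{\Sigma}$ and $K\mapsto\int_{K}f\,d\Hh$ are lower semicontinuous on continua of finite length, with respect to the Hausdorff distance.
\end{lemma}

\begin{proof}
For the second functional, write $\int_{K}f\,d\Hh=\int_{0}^{+\infty}\Hh(K\cap\{f>s\})\,ds$ and use Theorem~\ref{thm golab} and Fatou's lemma. For the first, note that
\[
c_{\Sigma}(K)=b\,\Hh(K)+(1-b)\Hh(K\setminus\Sigma).
\]
Given $\varepsilon>0$, choose a compact set $E\subset\Sigma$ with $\Hh(\Sigma\setminus E)<\varepsilon$. If $K_{n}\to K$, then
\[
\Hh(K\setminus\Sigma)\leq\Hh(K\setminus E)\leq\liminf_{n\to+\infty}\Hh(K_{n}\setminus E)\leq\liminf_{n\to+\infty}\Hh(K_{n}\setminus\Sigma)+\varepsilon .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem bv}
Let $\gamma$ be a geodesic for a network $\Sigma$, with arc length parametrization $g:[0,\ell]\to\gamma$ and tangent $\tau=g'$. Let $a\geq0$ be a bounded measurable function such that $a\geq\kappa>0$ a.e.\ on $g^{-1}(\Sigma)$, and
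\[
\Bigl|\int_{0}^{\ell}a\,\tau\cdot Y'\,ds\Bigr|\leq2\|Y\|_{\infty}\quad\text{for all Lipschitz }Y:[0,\ell]\to\R^{N}.
\]
Then $\TC(\gamma)\leq12/\kappa$.
\end{lemma}

\begin{proof}
The assumption says that $V=a\tau$, extended by zero to $\R$, has total variation at most $2$. Take its right-continuous representative. Set $s_{0}'=-1$ and, as long as the first set below is nonempty, define
\[
s_{i}=\inf\{s>s_{i-1}':|V(s)|\geq\kappa\},\qquad s_{i}'=\inf\{s>s_{i}:|V(s)|\leq\kappa/2\}.
\]
By right continuity, $|V(s_{i})|\geq\kappa$ and $|V(s_{i}')|\leq\kappa/2$. So each interval $[s_{i-1}',s_{i}']$ contributes at least $\kappa$ to the variation of $V$, and the process stops after $n\leq2/\kappa$ steps.

On the intervals $(s_{i},s_{i}')$ we have $|V|>\kappa/2$ and $\tau=V/|V|$ a.e. The map $v\mapsto v/|v|$ is $(2/\kappa)$-Lipschitz on $\{|v|\geq\kappa/2\}$. Hence the variations of $\tau$ on these intervals add up to at most $4/\kappa$.

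On each of the remaining open intervals of $(0,\ell)$ we have $|V|<\kappa$, so the corresponding subarc meets $\Sigma$ in a null set. A subarc of a geodesic is a geodesic, and therefore this subarc is a segment.

Finally, each of the $2n$ points $s_{i},s_{i}'$ contributes a jump of size at most $2$. Altogether, $\TC(\gamma)\leq4/\kappa+4n\leq12/\kappa$.
\end{proof}

\end{document}
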